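\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tow}{\mathrm{tow}}

\begin{document}

\thispagestyle{empty}
\setcounter{page}{0}

{\Large On the Growth of Stopping Times in Intermittent Estimation}

\vspace{2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how often the conditional distribution of the next output of an unknown stationary and ergodic process can be estimated with an error that tends to zero almost surely. If this distribution is an almost surely continuous function of the past, it can be done at all but a fraction $\epsilon$ of the times, for any $\epsilon>0$ but not for $\epsilon=0$. In the class of all stationary and ergodic binary processes, the $k$-th estimate can be guaranteed by time $\Lambda_k$ if and only if $\Lambda_k$ is at least a tower of exponentials whose height is linear in $k$.
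\end{abstract}

\pagebreak

\section{Introduction}

Suppose that the outputs $X_0,X_1,\dots$ of an unknown stationary and ergodic process arrive one at a time, and that we would like to know the conditional distribution of $X_{n+1}$ given $X_0,\dots,X_n$. Cover \cite{Cover} asked whether it can be estimated with an error that tends to zero almost surely for every such binary process. Bailey \cite{Bailey} and Ryabko \cite{Ryabko} showed that it cannot. Morvai \cite{Morvai} found that it can if estimates are required only along stopping times $\lambda_1<\lambda_2<\cdots$ chosen by the statistician. However, when the entropy is positive his stopping times grow like a tower of exponentials. This leaves the problem of how fast they really have to grow.

Morvai and Weiss obtained slower growth by restricting the class of processes; see their survey \cite{Survey}. For almost surely continuous conditional probabilities they gave a scheme with exponential growth \cite{MW03}, and then one with polynomial growth when the entropy rate is finite \cite{MWPred}. In the smaller class of finitarily Markovian processes they reached density $1-\epsilon$ \cite{MWMem}, and density one under an exponential tail condition \cite{MWExp}. In the negative direction they proved that a scheme which is consistent for all stationary and ergodic binary processes cannot, for every Markov chain, give an estimate at all sufficiently large times \cite{MWLim}. To our knowledge it has remained open whether linear growth is possible under almost sure continuity, and whether the tower can be avoided without it.

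We will answer both questions. Under almost sure continuity, and for any countable alphabet, one can have $\lambda_k\le k/(1-\epsilon)$ for every $k$ and every data sequence, while density one is impossible. Without continuity no scheme avoids the tower, and we determine exactly which bounds on $\lambda_k$ can be guaranteed. We also show that every universal scheme is extremely slow on some Markov chain.

The positive result rests on the idea behind the order estimator of Morvai and Weiss \cite{MWOrder}. The symbols that follow the occurrences of a fixed string satisfy an exponential inequality which needs no mixing assumption. Hence all the strings which appear in the first half of the data and are frequent in the second half can be examined at once, and a supremum over all extensions of a context becomes observable. In \cite{MWOrder}, and for single contexts in \cite{MWMem}, this is used to decide whether the supremum is zero. We use it to estimate the supremum, and add a rule which imposes infinitely many accuracy requirements at a total cost of $\epsilon$ in density. Waiting for a context from a finite list is an idea of \cite{MWMem}, and the martingale analysis of the longest frequent suffix follows \cite{MWPred} and \cite{MWFor}. The counterexamples use random tables, a device familiar from lower bounds in pattern recognition, cf. Chapter 7 of Devroye, Gy\"orfi and Lugosi \cite{DGL}.

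\section{The Intermittent Estimator}

Throughout, $\{X_n\}_{n=-\infty}^{\infty}$ is a stationary and ergodic process with values in a finite or countable set ${\cal X}$, and $X_m^n=(X_m,\dots,X_n)$. For a nonempty finite string $w$, let $p(w)$ be its probability and, if $p(w)>0$, let $p(\cdot|w)$ be the conditional distribution of the symbol that follows it. We write $u\succeq w$ if $w$ is a suffix of $u$, allowing $u=w$. The norm $\|\cdot\|$ is that of $\ell^2({\cal X})$, and logarithms are to base $2$.

\smallskip
\noindent
A {\it scheme} is a set of finite strings together with a probability distribution $\phi(\cdot|w)$ on ${\cal X}$ for each string $w$ in the set. It gives an estimate at time $n$ if $X_0^n$ belongs to the set. Let $\lambda_1<\lambda_2<\cdots$ be these times, and let $\kappa(n)=\#\{k:\lambda_k\le n\}$. The scheme is {\it consistent} for the process if, almost surely, all $\lambda_k$ are finite and
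$$
\lim_{k\to\infty}\bigl\|\phi(\cdot|X_0^{\lambda_k})-p(\cdot|X_0^{\lambda_k})\bigr\|=0 .
$$
It is {\it universal} if it is consistent for every stationary and ergodic binary process.

\smallskip
\noindent
For $p(w)>0$ put
$$
\Delta(w)=\sup\bigl\{\|p(\cdot|u)-p(\cdot|v)\| :\ u,v\succeq w,\ p(u)>0,\ p(v)>0\bigr\}.
$$
We call the process {\it almost surely continuous} if $\Delta(X_{-k}^0)\to0$ almost surely. This holds whenever the functions $P(X_1=x|X_{-\infty}^0)$, restricted to some set of probability one, are continuous in the product topology. Indeed, by Scheff\'e's lemma the conditional distribution is then continuous in norm on that set, and $p(\cdot|u)$ is an average of its values on the pasts ending in $u$. The process is {\it finitarily Markovian} if almost surely $\Delta(X_{-k}^0)=0$ for some $k$.

\bigskip
\noindent
We now describe the estimator. Let $n\ge1$ and $h=\lceil n/2\rceil$. For a string $u$ which occurs in $X_0^{h-1}$ let
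$$
I_n(u)=\{t:\ h\le t<n,\ X_0^t\succeq u\},
$$
and let ${\cal S}_n$ be the set of those $u$ for which $|I_n(u)|\ge\sqrt n$. For $u\in{\cal S}_n$ set
$$
\hat p_n(x|u)=\frac{\#\{t\in I_n(u):X_{t+1}=x\}}{|I_n(u)|}.
$$
The empirical counterpart of $\Delta(w)$ is
$$
\hat\Delta_n(w)=\max\bigl\{\|\hat p_n(\cdot|u)-\hat p_n(\cdot|v)\| :\ u,v\in{\cal S}_n,\ u,v\succeq w\bigr\},
$$
the maximum of the empty set being $0$.

\smallskip
\noindent
Fix $0<\epsilon<1$ and an enumeration $w_1,w_2,\dots$ of the nonempty finite strings. Each {\it level} $j=1,2,\dots$ keeps two counters, starting from $L_j=1$ and $V_j=0$. At each time $n=1,2,\dots$ level $j$ acts as follows.
\begin{enumerate}
\item If $X_0^n\succeq w_i$ and $\hat\Delta_n(w_i)\le1/j$ for some $i\le L_j$, it does nothing.
\item Otherwise, if $V_j+1\le\epsilon2^{-j}n$, it {\it vetoes} time $n$ and increases $V_j$ by one.
\item Otherwise it increases $L_j$ by one.
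\end{enumerate}
Only the finitely many levels with $2^j\le\epsilon n$ can veto time $n$. An estimate is given at each time $n\ge1$ that no level vetoes. The estimate is $\hat p_n(\cdot|u_n)$, where $u_n$ is the longest suffix of $X_0^n$ in ${\cal S}_n$. If there is no such suffix, any fixed distribution is used.

\bigskip
\noindent
{\bf THEOREM 1.}
{\it For every data sequence this scheme satisfies $\lambda_k\le k/(1-\epsilon)$ for all $k$. It is consistent for every almost surely continuous stationary and ergodic process with values in ${\cal X}$.}

\bigskip
\noindent
The fraction $\epsilon$ cannot be removed. The analogous fact for estimating the memory length was proved in \cite{MWMem}.

\bigskip
\noindent
{\bf THEOREM 2.}
{\it Suppose that a scheme satisfies $\lambda_k/k\to1$ almost surely for every stationary and ergodic binary Markov chain of finite order. Then it is not consistent for some stationary and ergodic finitarily Markovian binary process.}

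\bigskip
\noindent
We turn to universal schemes. Let $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and let $\log^*x$ be the least $j\ge0$ with $x\le\tow(j)$.

\bigskip
\noindent
{\bf THEOREM 3.}
{\it (a) Let $\delta_0\ge\delta_1\ge\cdots>0$ be summable. For every universal scheme there is a stationary and ergodic binary process for which
$$
\sum_{k=1}^\infty\delta_{\log^*\lambda_k}<\infty\qquad\mbox{almost surely.}
$$
(b) Let $\Lambda_1,\Lambda_2,\dots$ be positive numbers. There is a universal scheme with $\lambda_k\le\Lambda_k$ eventually almost surely for every stationary and ergodic binary process if and only if
$$
\liminf_{k\to\infty}\frac{\log^*\Lambda_k}{k}>0 .
$$}

\noindent
The terms of the series in (a) are nonincreasing, so its convergence implies
\begin{equation}\label{terms}
k\,\delta_{\log^*\lambda_k}\to0 .
\end{equation}
For example, $1/\delta_j=(j+2)\log^2(j+2)$ gives a process for which $\lambda_k>\tow(\lfloor k/\log^2k\rfloor)$ eventually almost surely.

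The last theorem shows that universality is costly even for Markov chains. Let $\log^{(r)}$ denote the $r$-fold iterate of the logarithm.

\bigskip
\noindent
{\bf THEOREM 4.}
{\it For every universal scheme, every $r\ge1$ and every $\epsilon>0$ there is a stationary binary Markov chain of finite order, with positive transition probabilities, such that
$P(\kappa(n)\le\log^{(r)}n)\ge1-\epsilon$ for all sufficiently large $n$.}

\bigskip
\noindent
{\bf Application:}
Suppose that the aim is to guess the next symbol of an almost surely continuous process, and that one may pass on one percent of the occasions. Take $\epsilon=0.01$, and at time $\lambda_k$ guess a symbol of largest estimated probability. By Theorem 1, the conditional probability of success differs from the best one attainable with full knowledge of the process by an amount that tends to zero almost surely.

\section{Proof of Theorem 1}

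Up to time $n$ level $j$ casts at most $\epsilon2^{-j}n$ vetoes, so at most $\epsilon n$ of the times $1,\dots,n$ are vetoed. Hence all $\lambda_k$ are finite and $\lambda_k-k\le\epsilon\lambda_k$. This is the first assertion.

For $u\in{\cal S}_n$ put
$$
\bar p_n(\cdot|u)=\frac1{|I_n(u)|}\sum_{t\in I_n(u)}p(\cdot|X_0^t).
$$
We first show that
\begin{equation}\label{rate}
\max_{u\in{\cal S}_n}\|\hat p_n(\cdot|u)-\bar p_n(\cdot|u)\|\le n^{-1/5}
\qquad\mbox{eventually almost surely.}
\end{equation}
Condition on $X_0^{h-1}$, and let $u$ be one of the at most $n^2$ strings which occur in it. Let $\sigma_1<\sigma_2<\cdots$ be the times $t\ge h$ with $X_0^t\succeq u$. They are stopping times, and they are almost surely finite by ergodicity. With $1_x$ denoting the point mass at $x$, the vectors
$$
d_i=1_{X_{\sigma_i+1}}-p(\cdot|X_0^{\sigma_i})
$$
are martingale differences in $\ell^2({\cal X})$ with $\|d_i\|^2\le2$. By Theorem 3.5 of Pinelis \cite{Pinelis}, martingale differences in a Hilbert space with $\|d_i\|^2\le c$ satisfy
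$$
P(\|d_1+\cdots+d_m\|\ge s)\le2e^{-s^2/(2cm)} .
$$
If $u\in{\cal S}_n$ then $\hat p_n(\cdot|u)-\bar p_n(\cdot|u)=(d_1+\cdots+d_m)/m$ for some $m$ with $\sqrt n\le m\le n$. Take $s=mn^{-1/5}$ and sum over $m$ and $u$. The inequality in (\ref{rate}) thus fails with probability at most $2n^3\exp(-n^{1/10}/4)$, and the Borel--Cantelli lemma gives (\ref{rate}).

Next we show that, almost surely,
\begin{equation}\label{osc}
\hat\Delta_n(w)\to\Delta(w)\qquad\mbox{for every $w$ with $p(w)>0$.}
\end{equation}
If $u,v\in{\cal S}_n$ both end in $w$, then $\bar p_n(\cdot|u)$ and $\bar p_n(\cdot|v)$ are averages of distributions $p(\cdot|z)$ with $z\succeq w$. Their distance is therefore at most $\Delta(w)$, and by (\ref{rate}) we have $\hat\Delta_n(w)\le\Delta(w)+2n^{-1/5}$ eventually. On the other hand, by the ergodic theorem each fixed $u$ with $p(u)>0$ eventually belongs to ${\cal S}_n$, and $\hat p_n(\cdot|u)\to p(\cdot|u)$ in each coordinate, hence in norm. So $\liminf\hat\Delta_n(w)\ge\Delta(w)$, and (\ref{osc}) follows.

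Now fix $j$. We claim that the counter $L_j$ is almost surely bounded. Let $A_L$ be the set of pasts which end in some $w_i$ with $i\le L$, $p(w_i)>0$ and $\Delta(w_i)<1/j$. Almost sure continuity gives $P(X_{-\infty}^0\in A_L)\to1$ as $L\to\infty$. Consider a realization for which (\ref{osc}) holds and the ergodic theorem holds for every $A_L$, and suppose that $L_j\to\infty$ on it. For fixed $L$ and all large $n$, level $j$ is then in case 1 whenever $X_{-\infty}^n\in A_L$. Consequently
$$
\limsup_{n\to\infty}\frac{V_j}{n}\le1-P(X_{-\infty}^0\in A_L)\qquad\mbox{for every }L,
$$
so that $V_j=o(n)$. But then $V_j+1\le\epsilon2^{-j}n$ for all large $n$, and case 3 occurs only finitely often. This contradicts $L_j\to\infty$ and proves the claim.

Let $L$ be the final value of $L_j$. After it is reached case 3 does not occur, so level $j$ is in case 1 at every time which is not vetoed. Thus for $n=\lambda_k$ and $k$ large, $X_0^n$ ends in some $w\in\{w_1,\dots,w_L\}$ with $p(w)>0$ and $\hat\Delta_n(w)\le1/j$. Since this list is finite, for large $k$ we also have $\Delta(w)\le2/j$ and $w\in{\cal S}_n$. In particular $u_n\succeq w$. The strings $X_0^t$, $t\in I_n(u_n)$, and $X_0^n$ all end in $w$, so by (\ref{rate})
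$$
\|\hat p_n(\cdot|u_n)-p(\cdot|X_0^n)\|\le n^{-1/5}+\Delta(w)\le n^{-1/5}+2/j .
$$
As $j$ was arbitrary, Theorem 1 follows.

\section{Proof of Theorem 2}

Let $\{M_t\}$ be the stationary Markov chain which moves around the cycle
$$
a\to b\to c\to d\to e\to a,
$$
except that in state $b$ it stays put with probability $1/2$. The binary output will be $1$ in states $a$ and $b$, and $0$ in states $c$ and $e$. The output in state $d$ is called a {\it label}. Whatever the labels are, $M_t=b$ if and only if the outputs at times $t-1$ and $t$ are both $1$. State $b$ occurs among any five consecutive times, so the outputs at times $t-5,\dots,t$ determine $M_t$. If $M_t=d$, the {\it type} $K_t$ of time $t$ is the length of the preceding run of $b$'s. Each type $k\ge1$ has positive frequency.

For $s<t$ we have
\begin{equation}\label{match}
P(M_{s-m}^{s-1}=M_{t-m}^{t-1})\le2^{-\lfloor(m-1)/5\rfloor}.
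\end{equation}
Indeed, reveal the later block one step at a time. Each step has to match a state which is already known, and a step taken from $b$ does so with probability at most $1/2$.

Let $\theta(k,u)$, for $k\ge1$ and $u$ a finite string of states, and $Y_t$, for $t\in\mathbb Z$, be fair bits which are independent of each other and of $M$. We call $\theta$ the table. We will choose integers $m_1<m_2<\cdots$ with $m_k\ge k+5$. For $0\le k\le\infty$ let $X^{(k)}$ be the output process whose label at time $t$ is
$$
\theta\bigl(K_t,M_{t-m_{K_t}}^{t-1}\bigr)\quad\mbox{if }K_t\le k,
\qquad\qquad Y_t\quad\mbox{if }K_t>k .
$$
For a fixed table each $X^{(k)}$ is stationary and ergodic, being a stationary function of $(M,Y)$. For finite $k$ the distribution of the next output given the past depends on boundedly many recent states, which can be read from boundedly many outputs. So $X^{(k)}$ is a Markov chain of finite order. For $k=\infty$ the number of outputs needed depends on the current type but is finite, so $X^{(\infty)}$ is finitarily Markovian.

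Suppose that $m_1,\dots,m_{k-1}$, and hence $X^{(k-1)}$, have been defined. In what follows probabilities include the choice of the table. Let $D_m$ be the event that the strings $M_{t-m}^{t-1}$, $0\le t\le3m$, are distinct. By (\ref{match}), $P(D_m)\to1$. Run the scheme on $X^{(k-1)}$. By hypothesis it skips only $o(m)$ of the first $3m$ times, while the times of type $k$ have positive frequency. Hence with probability tending to one it gives an estimate at some $n\in[2m,3m)$ for which $n+1$ has type $k$. Choose $m=m_k$ so large that this event and $D_m$ occur together with probability at least $1/2$.

At the first such $n$ the next output is $Y_{n+1}$, a fair bit independent of $M$, of the table and of the earlier outputs. Therefore, for $X=X^{(k-1)}$, the event
$$
\begin{aligned}
G_k=D_m\cap\bigl\{&\mbox{for some $n\in[2m,3m)$ an estimate is given at $n$,}\\
&\mbox{$n+1$ has type $k$, and }\phi(X_{n+1}|X_0^n)\le1/2\bigr\}
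\end{aligned}
$$
has probability at least $1/4$.

The same is true for $X=X^{(\infty)}$, however the later $m_l$ are chosen. To see this, condition on a realization of $M$ in $D_m$ and on the entries $\theta(l,\cdot)$ with $l<k$. The labels of $X^{(\infty)}$ at those times in $[0,3m]$ which have type at least $k$ are distinct entries of the rest of the table. They are thus independent fair bits, exactly as in $X^{(k-1)}$, and all other outputs of the two processes agree.

It follows that for $X^{(\infty)}$ infinitely many $G_k$ occur with probability at least $1/4$. By Fubini's theorem this holds for some fixed table. For that table, and for $n$ as in $G_k$, the string $X_0^n$ determines $M_{n+1-m_k}^n$, hence the type of $n+1$, hence $X_{n+1}$. So $p(X_{n+1}|X_0^n)=1$, whereas the estimate of this probability is at most $1/2$. This proves Theorem 2.

\section{Proof of Theorem 3}

\noindent
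{\bf Proof of (a):}
After multiplying by a constant we may assume that $\sum_j\delta_j\le1/20$. Let $m_0=32$ and $m_{j+1}=2^{m_j/4}$. These integers increase, and by induction $m_j\ge4\,\tow(j)+16$. For $i\ge m_0$ define $j(i)$ by $m_{j(i)}\le i<m_{j(i)+1}$.

Let $U_i$, $i\in\mathbb Z$, and $\psi$ be independent fair bits. Independently of them choose a table $\theta$ with one entry $\theta(u)=(e,a,b)$ for each $j\ge0$ and each $u\in\{0,1\}^{m_j}$. All the bits in the table are independent, $a$ and $b$ are fair, and $P(e=1)=\delta_j$. Put
$$
\xi_{i,j}=\theta(U_{i-m_j+1}^i),
$$
and call $j$ {\it active} at $i$ if the first bit of $\xi_{i,j}$ is $1$. If there is a largest active $j$, with $\xi_{i,j}=(1,a,b)$, let
$$
Y_i=a+b\,U_{i+1}\pmod 2 .
$$
Otherwise let $Y_i=0$. Finally put
$$
X_{2i+\psi}=U_i,\qquad X_{2i+1+\psi}=Y_i .
$$
For a fixed table, $(U_i,Y_i)$ is a stationary function of an independent and identically distributed sequence. Hence $X$ is stationary and ergodic, and the scheme is consistent for it.

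From now on probabilities include the choice of the table. Let ${\cal F}_n=\sigma(\theta,\psi,X_0^n)$. By the theorem of Blackwell and Dubins \cite{BD}, if one law on sequences is absolutely continuous with respect to another, then the distance between their conditional distributions of the next symbol tends to zero almost surely under the first. For a fixed table this applies to the law of $X_0^\infty$ given $\psi$ and the law of $X_0^\infty$. Consistency and bounded convergence therefore give
\begin{equation}\label{err}
\epsilon_N:=E\sup_{n\ge N,\ n\in\{\lambda_1,\lambda_2,\dots\}}
\bigl|\phi(1|X_0^n)-P(X_{n+1}=1|{\cal F}_n)\bigr|\to0 .
\end{equation}

Let ${\cal G}_i$ be generated by $\psi$, $U_{-\infty}^i$ and all $\xi_{i',j}$ with $-1\le i'<i$ and $j\ge0$. The string $W_i=X_0^{2i+\psi}$, which ends with $U_i$, is ${\cal G}_i$-measurable. For $i\ge m_0$ and $m=m_{j(i)}$ let $D_i\in{\cal G}_i$ be the event that $U_{i-m+1}^i\ne U_{i'-m+1}^{i'}$ for all $-1\le i'<i$. Two such blocks agree with probability $2^{-m}$, even if they overlap, and $2^m=m_{j(i)+1}^4>i^4$. Hence
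$$
r_N:=\sum_{i\ge N}P(D_i^c)\le\sum_{i\ge N}(i+1)i^{-4}\to0 .
$$
On $D_i$ the entries $\xi_{i,j}$, $j\ge j(i)$, are read from places in the table which were not read at any of the times $-1,\dots,i-1$. Also $U_{i+1}$ is independent of $(\theta,\psi,U_{-\infty}^i)$. This gives the following fact.
\begin{quote}
$(*)$ On $D_i$, conditionally on ${\cal G}_i$, the variables $U_{i+1}$ and $\xi_{i,j}$, $j\ge j(i)$, are independent and have their unconditional distributions.
\end{quote}

Let $s_i=1$ if at least one of the three strings $W_i$, $W_i0$, $W_i1$ belongs to the scheme, and $s_i=0$ otherwise. When $s_i=1$, let $W_i'$ be the first of them which does, and let $c_i$ be the smallest symbol with $\phi(c_i|W_i')\le1/2$. All of these are ${\cal G}_i$-measurable. Put
$$
E_i=\{s_i=1\mbox{ and $j(i)$ is active at $i$}\}\in{\cal G}_{i+1}.
$$
We will show that almost surely only finitely many $E_i$ occur.

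Fix $N\ge m_0$, let $\tau$ be the first $i\ge N$ for which $E_i$ occurs, and let $\pi_N=P(\tau<\infty)$. On $E_i$ write $\xi_{i,j(i)}=(1,a,b)$ and define the event
$$
B_i=\begin{cases}
\{a=c_i,\ b=0\}&\mbox{if }W_i'=W_i,\\
\{a=y+c_i\ (\mathrm{mod}\ 2),\ b=1,\ Y_i=y\}&\mbox{if }W_i'=W_iy .
\end{cases}
$$
If $\tau<\infty$ and $B_\tau$ occurs, then $W_\tau'$ is an initial segment of the data, and we define $\nu$ by $X_0^\nu=W_\tau'$. Otherwise let $\nu=\infty$. Since $m_{j(i)}\le i$, the entry $\xi_{i,j(i)}$ is determined by $\theta$, $\psi$ and $W_i$. Hence $\nu$ is a stopping time for $\{{\cal F}_n\}$, and $c_\tau$ is known at time $\nu$. On $\{\nu<\infty\}$ an estimate is given at time $\nu\ge N$, and it assigns at most $1/2$ to $c_\tau$. By (\ref{err}),
\begin{equation}\label{one}
P(\nu<\infty,\ X_{\nu+1}\ne c_\tau)\ge\tfrac12P(\nu<\infty)-\epsilon_N .
\end{equation}

Let $H_i$ be the event that no $j>j(i)$ is active at $i$. On $\{\tau=i\}\cap B_i\cap H_i$ we have $X_{\nu+1}=c_i$. Indeed, in the first case $X_{\nu+1}=Y_i=a=c_i$. In the second case $X_{\nu+1}=U_{i+1}=Y_i+a=c_i$ modulo $2$. The event $\{\tau=i\}$ is the intersection of an event in ${\cal G}_i$ with the event that $j(i)$ is active at $i$. So by $(*)$, the conditional probability of $H_i$ given $\{\tau=i\}\cap D_i$ is at least $19/20$, and
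\begin{equation}\label{two}
P(\nu<\infty,\ X_{\nu+1}\ne c_\tau)\le\tfrac1{20}\pi_N+r_N .
\end{equation}
Moreover, on $\{\tau=i\}$ the event $B_i$ certainly occurs if $H_i$ occurs, $(a,b)$ has the prescribed value and $U_{i+1}=c_i$. By $(*)$ again,
\begin{equation}\label{three}
P(\nu<\infty)\ge\tfrac{19}{20}\cdot\tfrac18\,(\pi_N-r_N).
\end{equation}
Together, (\ref{one}), (\ref{two}) and (\ref{three}) give $\frac3{320}\pi_N\le\epsilon_N+2r_N$. Thus $\pi_N\to0$, and almost surely only finitely many $E_i$ occur.

By L\'evy's conditional form of the Borel--Cantelli lemma, $\sum_iP(E_i|{\cal G}_i)<\infty$ almost surely. On $D_i$ we have $P(E_i|{\cal G}_i)=s_i\delta_{j(i)}$, and $D_i$ occurs for all large $i$. Therefore
$$
\sum_is_i\delta_{j(i)}<\infty\qquad\mbox{almost surely.}
$$
Every large $\lambda_k$ equals $2i+\psi$ or $2i+1+\psi$ for some $i$ with $s_i=1$. Then $\lambda_k\ge i>\tow(j(i))$, and so $\delta_{\log^*\lambda_k}\le\delta_{j(i)}$. Each $i$ accounts for at most two values of $k$, so the series in (a) converges almost surely. By Fubini's theorem it does so for almost every fixed table.

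\bigskip
\noindent
{\bf Proof of (b):}
Suppose that a universal scheme guarantees the bounds $\Lambda_k$, so that in particular $\Lambda_k\to\infty$, and that the lower limit is zero. Choose $k_1<k_2<\cdots$ so that $j_r=\log^*\Lambda_{k_r}$ satisfies $j_r+1\le2^{-r}k_r$, and put
$$
\delta_j=\sum_{r:\ j_r\ge j}\frac1{k_r}.
$$
This sequence is positive and nonincreasing, and its sum is at most $1$. For the process given by (a) and all large $r$ we have $k_r\delta_{\log^*\lambda_{k_r}}\ge k_r\delta_{j_r}\ge1$. This contradicts (\ref{terms}).

For the converse we run several copies of the scheme of Morvai \cite{Morvai}. The argument for a single copy is essentially his. Let
$$
R(n)=\min\{t>n:\ X_0^t\succeq X_0^n\}.
$$
This is almost surely finite and strictly increasing in $n$. Fix $l\ge0$ and consider the orbit $t_0=l$, $t_k=R(t_{k-1})$. Let ${\cal W}_0=\{0,1\}^{l+1}$. Let ${\cal W}_k$ consist of the strings in which some element of ${\cal W}_{k-1}$ occurs exactly twice, once as a prefix and once as a suffix. By induction, no element of ${\cal W}_k$ is a proper prefix or a proper suffix of another. Since $X_0^{t_k}\in{\cal W}_k$, we get $\sum_{w\in{\cal W}_k}p(w)=1$. Hence $X_{-\infty}^0$ almost surely has exactly one suffix $Z_k$ in ${\cal W}_k$, and $Z_k$ is distributed as $X_0^{t_k}$.

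In both sequences $\{Z_k\}$ and $\{X_0^{t_k}\}$ the term of index $k-1$ is the unique suffix in ${\cal W}_{k-1}$ of the term of index $k$. So the two sequences have the same law. By the martingale convergence theorem $p(1|Z_k)$ converges almost surely, and therefore so does $p(1|X_0^{t_k})$. By the strong law for bounded martingale differences, $k^{-1}\sum_{i<k}X_{t_i+1}$ has the same limit. This average is thus a consistent estimate along the orbit, almost surely for all $l$ at once.

By Kac's formula \cite{Kac}, the mean return time to a string $w$ is $1/p(w)$, and so $E(R(n)-n)\le2^{n+1}$. By Markov's inequality and the Borel--Cantelli lemma, eventually $R(n)\le n+n^22^{n+1}$, and hence $2R(n)\le2^{2n}$. It follows that $\log^*t_k\le k+O(1)$ on every orbit.

The nonnegative integers split into disjoint orbits, which start at the points outside the range of $R$. Order the orbits by their starting points. Which orbit contains $n$ can be seen from $X_0^n$. Given $K$, give the above estimates along the first $K$ orbits, or at all times if there are fewer than $K$. This scheme is universal and satisfies $\log^*\lambda_k\le k/K+O(1)$ almost surely. If $1/K$ is less than the lower limit in (b), then eventually $\log^*\lambda_k<\log^*\Lambda_k$, and so $\lambda_k<\Lambda_k$. This proves Theorem 3.

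\section{Proof of Theorem 4}

The stationary binary laws form a compact metrizable space under convergence of the probabilities of all strings. The ergodic laws are a dense $G_\delta$ in this space (Parthasarathy \cite{Partha}). The Markov chains of finite order with positive transition probabilities are also dense: mix a given law with a small amount of fair coin tossing, and take the chain of order $k$ with the same probabilities for strings of length $k+1$.

For a stationary law $\mu$, let $e_N(\mu)$ be the $\mu$-probability that at some time $n\ge N$ an estimate is given with
$$
|\phi(1|X_0^n)-\mu(1|X_0^n)|>1/4 .
$$
If $n$ is restricted to $[N,N']$, this probability is a finite sum over strings of length $N'+1$. It is lower semicontinuous in $\mu$, because at a string of positive probability a strict inequality persists under small changes of $\mu$. Taking the supremum over $N'$ shows that $e_N$ is lower semicontinuous.

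Put $\eta=\epsilon/(3r+3)$. The sets $\{e_N\le\eta\}$ are closed, and by universality they cover the ergodic laws. By Baire's theorem one of them has a nonempty interior $O$. Fix this $N$, and fix a Markov chain $\mu\in O$ whose transition probabilities are all at least some $\alpha>0$.

Let $n$ be large, let $\ell$ be the least integer with $(1-\alpha)^\ell\le n^{-5}$, and put $m(n)=2\ell$. Then $N\le m(n)\le n$ and $m(n)=O(\log n)$. Draw a string $Y=Y_0^{n^2-1}$ from $\mu$, and independently draw $s$ uniformly from $\{0,\dots,n^2-1\}$. Let $X'_t=Y_{(s+t)\bmod n^2}$. Given $Y$, the process $X'$ is stationary and periodic. Call its law $\mu_Y$. Each of the following events has probability tending to one.
\begin{enumerate}
\item $\mu_Y\in O$. This follows from the ergodic theorem.
\item $s+n+1<n^2$. Given this event, $X'_0,\dots,X'_{n+1}$ are distributed according to $\mu$.
\item No string of length $\ell$ occurs twice in $Y$. Revealing the later block symbol by symbol, as for (\ref{match}), bounds the probability of failure by $n^4(1-\alpha)^\ell\le1/n$.
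\end{enumerate}

When the last two events occur, the string $X'_0,\dots,X'_{m(n)}$ appears at only one position in the cyclic word $Y$. For a second appearance, even if it wrapped around the end of $Y$, would contain an unbroken piece of length $\ell$, and this piece would occur twice in $Y$. Hence from time $m(n)$ on, $\mu_Y$ gives conditional probability one to the symbol which actually comes next. On the first event $e_N(\mu_Y)\le\eta$.

Call an estimate a {\it hit} if it assigns at least $3/4$ to the symbol which comes next. We have shown that, with probability at least $1-\eta-o(1)$, all the estimates given for $X'$ at times in $[m(n),n]$ are hits. This event depends only on $X'_0,\dots,X'_{n+1}$, so the same bound holds for the Markov chain $\mu$.

Under $\mu$, however, each estimate is a hit with conditional probability at most $1-\alpha$. Choose $K$ with $(1-\alpha)^K\le\eta$. The first $K$ estimates from time $m(n)$ on are all hits with probability at most $\eta$. Therefore
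$$
\mu\bigl(\kappa(n)>\kappa(m(n))+K\bigr)\le3\eta\qquad\mbox{for all large }n .
$$
Let $n_0=n$ and $n_{i+1}=m(n_i)$, and apply this to $n_0,\dots,n_r$. With probability at least $1-\epsilon$ we obtain
$$
\kappa(n)\le n_{r+1}+1+(r+1)K=O(\log^{(r+1)}n),
$$
which is less than $\log^{(r)}n$ for large $n$. This proves Theorem 4.

\end{document}
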